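\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\SR{\mathsf{R}}
\def\sk{\mathsf{k}}
\def\CO{\mathcal{O}}
\def\calC{\mathcal{C}}
\def\calK{\mathcal{K}}
\def\calX{\mathcal{X}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\un{\mathbf{1}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\Irr{\mathrm{Irr}}
\def\Br{\mathrm{Br}}
\def\Tr{\mathrm{Tr}}
\def\SL{\mathrm{SL}_2(\ZZ)}
\def\sur{\overline}
\def\mpn{\medskip\par\noindent}
\newcommand{\cl}[1]{[\![#1]\!]}
\newcommand{\pf}{\par\noindent{\bf Proof: }}
\def\endpf{\hfill$\square$\medskip\par}
\newcounter{nonce}[section]
\renewcommand{\thenonce}{\thesection.\arabic{nonce}}
\newenvironment{enonce}[1]{\refstepcounter{nonce}\medskip\par\noindent{\bf #1~\thenonce:}\ \itshape}{\par\medskip}
\newenvironment{rem}[1]{\refstepcounter{nonce}\medskip\par\noindent{\bf #1~\thenonce:}\ }{\par\medskip}

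\begin{document}
\centerline{\Large\bf An induction theorem for block functors,}\vspace{1ex}\par
\centerline{\Large\bf and the counting conjectures}\vspace{2ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the complex diagonal $p$-permutation functor of any block of a finite group is a rational linear combination of functors of blocks with normal defect group and abelian inertial quotient of rank at most~2. The coefficient of the trivial group is the alternating sum of Kn\"orr and Robinson. It follows that Alperin's weight conjecture, the Alperin--McKay conjecture and Dade's projective conjecture are each equivalent to the invariance of the numbers they count under stable functorial equivalence of sums of blocks. For Alperin's conjecture, this invariance is a functorial form of the Auslander--Reiten conjecture.
\end{abstract}

\section{Introduction}
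Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. For finite groups $G$ and $H$, let $T^\Delta(G,H)$ be the Grothendieck group of diagonal $p$-permutation $(kG,kH)$-bimodules. For a commutative ring $\SR$, the modules $\SR T^\Delta(G,H)$ are the morphisms of a category, and the linear functors on this category are the {\em diagonal $p$-permutation functors} over $\SR$ (\cite{BY1}, \cite{BY2}). By a {\em block} we mean a pair $(G,b)$, where $b$ is a block idempotent of $kG$. It determines a direct summand $\SR T^\Delta_{G,b}$ of the functor represented by $G$.

Bouc \cite{Bouc} showed that the functor $kR_k$ has a filtration with one simple quotient $S_P$ for each finite $p$-group $P$, and that $S_P$ vanishes at the trivial group if $P\neq\un$. So the number of simple modules of a block is $\sum_P\dim S_P(G,b)$, and the stable class of the block determines all terms of this sum but one. One may ask if it determines the last one as well, and more generally which numbers attached to a block can be read from its functor.

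When the defect group is abelian, Brou\'e's conjecture explains the counting conjectures by an equivalence with one block having a normal defect group. For arbitrary defect groups, there is no such block. We show that there is always a {\em linear combination} of such blocks, and that this is enough to account for the counting conjectures. The precise statements need some notation.

\begin{enonce}{Notation}
Let $b$ be a central idempotent of $kG$. We write $l(G,b)$ for the number of simple $kGb$-modules, and $z(G,b)$ for the number of those which are projective. We write $\sk(G,b)$ for the number of irreducible characters $\chi$ in $b$, and $\sk_d(G,b)$ for the number of those of defect $d$, i.e. such that $|G|_p=p^d\chi(1)_p$. We set
$$\nu(G,b)=\sum_{\sigma}(-1)^n\,l\big(G_\sigma,\Br_{P_n}(b)\big),$$
where $\sigma=(\un=P_0<\cdots<P_n)$ runs through chains of $p$-subgroups of $G$ up to conjugation, and $G_\sigma$ is the stabilizer of $\sigma$. Finally, $\cl{G,b}$ is the class of $\CC T^\Delta_{G,b}$ in the Grothendieck group of finitely generated projective functors over~$\CC$.
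\end{enonce}
By Theorem 3.8 of \cite{KR}, Alperin's weight conjecture holds for all blocks if and only if $\nu=z$ for all blocks.

\begin{enonce}{Definition}\label{bicyclic}
Let $L$ be a finite $p$-group, let $E$ be a $p'$-subgroup of $\Aut(L)$, and let $\hat E$ be a central extension of $E$ by a cyclic $p'$-group $Z$. For a linear character $\omega$ of $Z$, let $e_\omega$ be the corresponding idempotent of $kZ$. We call $(L\rtimes\hat E,e_\omega)$ a {\em normal block}. We call it {\em bicyclic} if $E$ is abelian and generated by two elements.
\end{enonce}
This is indeed a block, with defect group $L$, since the centralizer of $L$ is $Z(L)\times Z$. Here is the induction theorem:

\begin{enonce}{Theorem}\label{main}
Let $(G,b)$ be a block with defect group $D$. There exist rational numbers $c_i$, and bicyclic blocks $(G_i,b_i)$ whose defect groups are non-trivial and isomorphic to subgroups of $D$, such that
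$$\cl{G,b}=\nu(G,b)\,\cl{\un,1}+\sum_{i=1}^rc_i\,\cl{G_i,b_i}.$$
\end{enonce}
For instance, when $p=2$, we have $\cl{S_4,1}=\cl{D_8,1}+\frac12\cl{A_4,1}-\frac12\cl{C_2^2,1}$.

\begin{enonce}{Definition}
A {\em family} is a finite list of blocks, viewed as their direct sum. Two families are {\em functorially equivalent} over $\SR$ if there are mutually inverse matrices of morphisms between them, with entries in the modules $\SR T^\Delta$. They are {\em stably} functorially equivalent if this holds modulo projective bimodules.

A numerical function $f$ on blocks is extended additively to families. We call it a {\em stable invariant} if $f(\bb)=f(\bc)$ whenever $\bb$ and $\bc$ are stably functorially equivalent over some non-zero commutative ring.
\end{enonce}
For single blocks, these equivalences are those of \cite{BY2} and \cite{BY3}.

\begin{enonce}{Theorem}\label{conjectures}
\begin{enumerate}
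\item Alperin's weight conjecture holds for all blocks if and only if the number $l-z$ of non-projective simple modules is a stable invariant.
\item Let $d\geq1$. The Alperin--McKay conjecture holds for all blocks of defect $d$ if and only if $\sk_d$ is a stable invariant on families of blocks of defect at most $d$.
\item Robinson's ordinary weight conjecture, or equivalently Dade's projective conjecture, holds for all blocks if and only if $\sk_d$ is a stable invariant for every $d\geq1$.
\end{enumerate}
\end{enonce}
We do not prove these conjectures, and we prove nothing about arbitrary stable equivalences of Morita type. What we show unconditionally is that the local side of each conjecture is computed by a stable invariant, namely the only one with the expected values on bicyclic blocks. For the ordinary weight conjecture, the local side is first rewritten with $\nu$ in place of~$z$. This invariance does not come from an invariance of fusion systems, as it does for the $p$-permutation equivalences of \cite{BP}: functorially equivalent blocks over $\CC$ can have non-isomorphic inertial quotients (Example~\ref{fusion}).

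The closest earlier work is due to Bouc and Y\i lmaz, and to Boltje, Bouc and Y\i lmaz. It is shown in \cite{BY2} that the category of functors over $\CC$ is semisimple, and Proposition~\ref{ghost} below is an explicit form of this result. It is shown in \cite{BY3} that stable functorial equivalence over $\CC$ preserves $\sk-l$. In \cite{BBY1}, the alternating sum of the functors of the chain stabilizers is proved to vanish stably, and the ``if'' part of Assertion~1 can also be deduced from this. A different reduction to $p$-groups with a $p'$-automorphism is given in \cite{BBY2}. The use of class functions on commuting pairs, and of the action of $\SL$ on them, is borrowed from \cite{HKR} and \cite{GK}. It is related to Th\'evenaz's form of Alperin's conjecture \cite{T}.

\section{The character of a block functor}
Let $\CO$ be the ring of Witt vectors of $k$. We identify the $p'$-roots of unity in $k$, in $\CO$ and in $\CC$. We write $i_g(x)=gxg^{-1}$ and $[h,g]=hgh^{-1}g^{-1}$. For a central idempotent $b$ of $kG$ and a $p$-subgroup $P$, let $b_P=\sum_xb_P(x)x$ be the central idempotent of $\CO C_G(P)$ lifting $\Br_P(b)$, with $b_P(x)=0$ for $x\notin C_G(P)$. It is invariant under $N_G(P)$, and its coefficients are $p'$-cyclotomic, so we view them in $\CC$.

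The Brauer quotient of a module $M$ at $R$ is denoted by $M[R]$. We use two standard facts on $p$-permutation modules (\cite{Broue}; \cite{L}, Sections 5.10 and 5.11):
\begin{itemize}
\item[(F1)] The map $M\mapsto M[R]$ is a bijection from indecomposable $p$-permutation $kG$-modules with vertex $R$ to indecomposable projective $kN_G(R)/R$-modules. For such an $M$, we have $M[R']=0$ unless $R'$ is conjugate to a subgroup of $R$.
\item[(F2)] The character of a $p$-permutation $\CO G$-lattice $M$, at an element with $p$-part $s$ and $p'$-part $y$, is the Brauer character of $M[\langle s\rangle]$ at $y$.
\end{itemize}

\begin{enonce}{Notation}
Let $L$ be a finite $p$-group. For an injective homomorphism $\pi:L\to G$ and $w\in\Aut(L)$, set $G(\pi,w)=\{g\in G\mid i_g\pi=\pi w\}$.

For a $p'$-automorphism $u$ of $L$, let $X_{L,u}(G)$ be the set of pairs $(\pi,g)$, where $g$ is a $p$-regular element of $G(\pi,u)$. The group $G$ acts on it by conjugation, and the centralizer $\Gamma_u$ of $u$ in $\Aut(L)$ acts by $(\pi,g)v=(\pi v,g)$. Let $F_{L,u}(G)$ be the $\CC\Gamma_u$-module of $G$-invariant complex functions on $X_{L,u}(G)$.

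Let $M$ be a diagonal $p$-permutation $(kG,kH)$-bimodule. For $\xi=(\pi,g)$ in $X_{L,u}(G)$ and $\eta=(\rho,h)$ in $X_{L,u}(H)$, set $\Delta(\pi,\rho)=\{(\pi(x),\rho(x))\mid x\in L\}$, and let $K_M(\xi,\eta)$ be the Brauer character of $M[\Delta(\pi,\rho)]$ at $(g,h)$. Define $F_{L,u}(M):F_{L,u}(H)\to F_{L,u}(G)$ by
$$\big(F_{L,u}(M)f\big)(\xi)=\frac1{|H|}\sum_\eta K_M(\xi,\eta)f(\eta).$$
\end{enonce}

\begin{enonce}{Proposition}\label{ghost}
\begin{enumerate}
\item $F_{L,u}$ is a diagonal $p$-permutation functor over $\CC$.
\item These functors induce a bijection
$$\CC T^\Delta(G,H)\longrightarrow\bigoplus_{(L,u)}\Hom_{\CC\Gamma_u}\big(F_{L,u}(H),F_{L,u}(G)\big),$$
where $(L,u)$ runs through pairs up to isomorphism. The span of the projective bimodules corresponds to the summand for $L=\un$.
\end{enumerate}
\end{enonce}
\pf 1. The number $K_{kG}(\xi,\eta)$ counts the elements of $G$ which conjugate $\eta$ to $\xi$, so $F_{L,u}(kG)$ is the identity. Let $N$ be a diagonal $p$-permutation $(kH,kJ)$-bimodule. Let $\xi=(\pi,g)\in X_{L,u}(G)$ and $\zeta=(\tau,j)\in X_{L,u}(J)$, and set
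$$W=\bigoplus_{\rho:L\hookrightarrow H}M[\Delta(\pi,\rho)]\otimes_kN[\Delta(\rho,\tau)].$$
An element $h\in H$ acts on $W$ by $m\otimes n\mapsto mh^{-1}\otimes hn$. There is a natural map from the coinvariants $W_H$ to $(M\otimes_{kH}N)[\Delta(\pi,\tau)]$. We claim that it is an isomorphism, and that $W$ is a projective $kH$-module (compare \cite{BD}).

By naturality and additivity, we may assume that $M=kU$ and $N=kV$ for bifree bisets $U$ and $V$. The class of $(a,a')$ in $U\times_HV$ is fixed by $\Delta(\pi,\tau)$ if and only if there is a map $\rho:L\to H$ such that $\pi(x)a=a\rho(x)$ and $\rho(x)a'=a'\tau(x)$ for all $x\in L$. As $U$ is bifree, this map is unique and is an injective homomorphism, and $H$ acts freely on the pairs $(a,a')$. The claim follows.

The $p'$-element $c=(g,j)$ acts on $W$ by $m\otimes n\mapsto gm\otimes nj^{-1}$. It commutes with $H$, and it sends the summand $\rho$ to the summand $\rho u^{-1}$. Since $W$ is projective over $\langle c\rangle\times H$, the Brauer character of $W_H$ at $c$ is $1/|H|$ times the sum, over $p$-regular $h$, of the Brauer character of $W$ at $(c,h)$. Now $(c,h)$ fixes the summand $\rho$ if and only if $(\rho,h)\in X_{L,u}(H)$. Hence
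$$K_{M\otimes_{kH}N}(\xi,\zeta)=\frac1{|H|}\sum_\eta K_M(\xi,\eta)K_N(\eta,\zeta),$$
which proves Assertion 1.\mpn
2. The summand for $(L,u)$ is the space of functions on $X_{L,u}(G)\times X_{L,u}(H)$ which are invariant under $G\times H$ and under the diagonal action of $\Gamma_u$. As $(L,u)$ varies, the $\Gamma_u$-orbits correspond bijectively to the pairs $(R,s)$, where $R=\Delta(\pi,\rho)$ is a diagonal $p$-subgroup of $G\times H$, and $s=(g,h)$ is a $p$-regular element of its normalizer. Two $p$-regular elements with the same image modulo $R$ are $R$-conjugate. So the target is the direct sum, over conjugacy classes of diagonal $p$-subgroups $R$, of the spaces of class functions on the $p$-regular elements of $N_{G\times H}(R)/R$.

By (F1), our map is block triangular with respect to vertices. Its diagonal blocks send the indecomposable projective $kN_{G\times H}(R)/R$-modules to their Brauer characters, so they are invertible. Both statements follow.\endpf

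\begin{enonce}{Definition}
A {\em triple} $(L,u,v)$ consists of a finite $p$-group $L$ and two commuting automorphisms, where $u$ has order prime to $p$. It is {\em regular} if $v$ also has order prime to $p$. For a central idempotent $b$ of $kG$, let $\Theta_b(L,u,v)$ be the trace of $v$ on the image of $F_{L,u}(kGb)$. We call $\Theta_b$ the {\em character} of $(G,b)$, and we extend it additively to families.
\end{enonce}

\begin{enonce}{Corollary}\label{classification}
\begin{enumerate}
\item Two families are functorially equivalent over $\CC$ if and only if they have the same character. They are stably functorially equivalent over $\CC$ if and only if their characters agree for $L\neq\un$.
\item If two families are stably functorially equivalent over a non-zero commutative ring $\SR$, then they are so over $\CC$.
\end{enumerate}
\end{enonce}
\pf 1. This follows from Proposition~\ref{ghost}, since a $\CC\Gamma_u$-module is determined by its character.\mpn
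2. The stable morphism groups are free abelian of finite rank. So we may replace $\SR$ by a finitely generated subring, and then by its quotient by a maximal ideal, which is a finite field. Lift the two inverse matrices to the ring of Witt vectors of this field. Their two composites are congruent to the identity modulo the maximal ideal, so they are invertible. Finally this ring embeds in $\CC$.\endpf

\begin{enonce}{Proposition}\label{formula}
With $P=\pi(L)$, we have
$$\Theta_b(L,u,v)=\frac1{|G|}\sum_{\pi:L\hookrightarrow G}\;\sum_{\substack{g\in G(\pi,u)\\ g\ p\text{-regular}}}\;\sum_{h\in G(\pi,v)}b_P([h,g]).$$
Moreover $\Theta_b(\un,1,1)=l(G,b)$. If $b$ is a block with defect group $D$, then $\Theta_b(L,u,v)=0$ unless $L$ is isomorphic to a subgroup of $D$.
\end{enonce}
\pf The trace is equal to $\frac1{|G|}\sum_\xi K_{kGb}(\xi v,\xi)$. Let $\xi=(\pi,g)$ and $Y=G(\pi,v)$. The set $Y$ is empty or a coset of $C_G(P)$, and it is the set of fixed points of $\Delta(\pi v,\pi)$ on $G$. So $kGb[\Delta(\pi v,\pi)]=kY\Br_P(b)$, which lifts to $\CO Yb_P$. The coefficient of $h\in Y$ in $ghg^{-1}b_P$ is $b_P(gh^{-1}g^{-1}h)=b_P([h,g])$. Thus
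\begin{equation}\label{trace}
\hbox{the trace of conjugation by $g$ on $\CO Yb_P$ is }\ \sum_{h\in Y}b_P([h,g]).
\end{equation}
This gives the formula, and the last statement. Finally, $F_{\un,1}(G)$ has a basis consisting of the Brauer characters of the indecomposable projective $kG$-modules. By the proof of Proposition~\ref{ghost} for $J=\un$, the map $F_{\un,1}(kGb)$ is the projection on those belonging to $b$.\endpf

We say that a function $\phi$ on blocks is {\em linear} if $\phi(G,b)=\sum a(L,u,v)\Theta_b(L,u,v)$, where the complex numbers $a(L,u,v)$ do not depend on $(G,b)$. We say that it is {\em stably linear} if we can take $a(\un,1,1)=0$. By Corollary~\ref{classification}, a stably linear function is a stable invariant. The next lemma provides many of them.

\begin{enonce}{Lemma}\label{local sums}
Suppose given, for each finite $p$-group $P$, a finite set $\calX(P)$ and a map $\varepsilon:\calX(P)\to\ZZ$, functorially for group isomorphisms. For $P\leq G$ and $x\in\calX(P)$, let $G_x$ be the stabilizer of $x$ in $N_G(P)$. Then the function
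$$(G,b)\mapsto\sum_{(P,x)}\varepsilon(x)\,l\big(G_x,\Br_P(b)\big),$$
where $(P,x)$ runs through pairs up to conjugation, is linear. It is stably linear if $\calX(\un)=\emptyset$. In particular $\nu$ is linear, and $l-\nu$ and $\sk-l$ are stably linear.
\end{enonce}
\pf By Proposition~\ref{formula} for the group $G_x$ and $L=\un$, the sum is equal to
$$\frac1{|G|}\sum_{P}\sum_{x\in\calX(P)}\varepsilon(x)\sum_{\substack{g,h\in G_x\\ g\ p\text{-regular}}}b_P([h,g]),$$
where $P$ now runs through all $p$-subgroups. In a non-zero term, the elements $g$ and $h$ induce commuting automorphisms of $P$. Each $P\cong L$ is the image of $|\Aut(L)|$ embeddings of $L$, so we get
$$\sum_L\frac1{|\Aut(L)|}\sum_{u,v}\Big(\sum_{x\in\calX(L)^{\langle u,v\rangle}}\varepsilon(x)\Big)\Theta_b(L,u,v).$$
For $\nu$, take the chains from $\un$ to $P$; the term for $P=\un$ is then $l(G,b)$. For $\sk-l$, take the non-trivial elements generating $P$, and use Brauer's formula $\sk(G,b)=\sum_sl\big(C_G(s),\Br_{\langle s\rangle}(b)\big)$, where $s$ runs through $p$-elements up to conjugation.\endpf

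\section{The action of $\SL$}
The group $\SL$ acts on the commuting pairs of any group. The action is generated by $(u,v)\mapsto(u,vu)$ and $(u,v)\mapsto(uv,v)$, and it includes $(u,v)\mapsto(v,u^{-1})$. The formula for $\Theta_b$ is not visibly invariant under this action, so we compare it with one which is.

\begin{enonce}{Notation}
Let $u$ and $v$ be arbitrary commuting automorphisms of $L$. Set
$$\Xi_b(L,u,v)=\frac1{|G|}\sum_{\pi:L\hookrightarrow G}\;\sum_{g\in G(\pi,u)}\;\sum_{h\in G(\pi,v)}b_{\pi(L)}([h,g]).$$
Let $u_p$ and $u'$ be the $p$-part and the $p'$-part of $u$. Let $\tilde L=L\rtimes\langle t\rangle$, where $t$ has infinite order and acts as $u_p$, and extend $u'$ and $v$ to automorphisms of $\tilde L$ fixing $t$. Let $\calK$ be the set of normal subgroups $K$ of $\tilde L$, of $p$-power index, such that $K\cap L=\un$ and $u'(K)=v(K)=K$. Let $n(u,v)$ be the number of $x\in L$ such that $i_x=u_p$ and $u'(x)=v(x)=x$.
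\end{enonce}

\begin{enonce}{Proposition}\label{Xi}
\begin{enumerate}
\item $\Xi_b(L,u,v)$ only depends on the $\SL$-orbit of $(u,v)$.
\item We have
$$\Xi_b(L,u,v)=n(u,v)\,\Theta_b(L,u',v)+\sum_{\substack{K\in\calK\\ |\tilde L/K|>|L|}}\Theta_b(\tilde L/K,u',v).$$
\end{enumerate}
\end{enonce}
\pf 1. Indeed $[hg,g]=[h,g]=[h,gh]$.\mpn
2. Fix $\pi$ and $g\in G(\pi,u)$, and set $P=\pi(L)$ and $Y=G(\pi,v)$. Let $s$ and $y$ be the $p$-part and the $p'$-part of $g$. Formula (\ref{trace}) holds for $g$, with the same proof. The lattice $\CO Yb_P$ is a $p$-permutation lattice for $\langle g\rangle$, and its Brauer quotient at $\langle s\rangle$ is $k\big(Y\cap C_G(s)\big)\Br_{P\langle s\rangle}(b)$. So (F2) gives
$$\sum_{h\in Y}b_P([h,g])=\sum_{h\in Y\cap C_G(s)}b_{P\langle s\rangle}([h,y]).$$
A pair $(\pi,s)$ amounts to a homomorphism $\tilde\pi:\tilde L\to G$, injective on $L$, whose image is a $p$-group. The conditions on the $p$-regular element $y$ and on $h$ are then $i_y\tilde\pi=\tilde\pi u'$ and $i_h\tilde\pi=\tilde\pi v$. They force the kernel of $\tilde\pi$ to be in $\calK$. Sorting the terms by this kernel, we get
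$$\Xi_b(L,u,v)=\sum_{K\in\calK}\Theta_b(\tilde L/K,u',v).$$
The elements of $\calK$ of index $|L|$ are the groups $\langle x^{-1}t\rangle$, where $x$ is one of the elements counted by $n(u,v)$. For each of them, the triple $(\tilde L/K,u',v)$ is isomorphic to $(L,u',v)$.\endpf

\begin{enonce}{Corollary}\label{modular}
\begin{enumerate}
\item On regular triples, the function $\Theta_b$ is invariant under $\SL$.
\item A linear combination $\Theta$ of characters of blocks which vanishes on regular triples is zero.
\end{enumerate}
\end{enonce}
\pf Note that $n(u,v)=|Z(L)^{\langle u,v\rangle}|\neq0$ when $u$ has order prime to $p$.\mpn
1. For a regular triple, the group $\tilde L$, the set $\calK$ and the number $n(u,v)$ only depend on $L$ and $\langle u,v\rangle$. As $\Theta_b$ vanishes for $|L|>|G|$, the result follows from Proposition~\ref{Xi} by descending induction on $|L|$.\mpn
2. Otherwise, choose a triple with $\Theta(L,u,v)\neq0$ and $|L|$ maximal. Let $\Xi$ be the corresponding combination of the functions $\Xi_b$, and $v'$ be the $p'$-part of $v$. Proposition~\ref{Xi} gives
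$$n(u,v)\,\Theta(L,u,v)=\Xi(L,u,v)=\Xi(L,v,u^{-1})=n(v,u^{-1})\,\Theta(L,v',u^{-1}).$$
The last triple is regular, so the right hand side is zero, a contradiction.\endpf

\section{Proof of Theorem~\ref{main}}
We first compute the character of a bicyclic block at its defect group.

\begin{enonce}{Lemma}\label{top}
Let $(G,b)=(L\rtimes\hat E,e_\omega)$ be a bicyclic block. For $a,a'\in E$, let $\delta(a,a')\in Z$ be the commutator of lifts of $a$ and $a'$. If $(L,u,v)$ is regular, then
$$\Theta_b(L,u,v)=\frac{|Z(L)^{\langle u,v\rangle}|}{|L^{\langle u,v\rangle}|\,|E|}\sum_{\substack{\pi\in\Aut(L)\\ \pi\langle u,v\rangle\pi^{-1}\leq E}}\omega\big(\delta(\pi u\pi^{-1},\pi v\pi^{-1})\big).$$
\end{enonce}
\pf We apply Proposition~\ref{formula}, where now $\pi\in\Aut(L)$ and $b_L=e_\omega$. A pair $(g,h)$ contributes only if its image $(\sur g,\sur h)$ in $\sur G=L\rtimes E$ is a commuting pair. It then contributes $\omega(\delta(a,a'))/|Z|$, where $(a,a')$ is its image in $E^2$. Each pair $(\sur g,\sur h)$ has $|Z|^2$ lifts. So $\Theta_b(L,u,v)$ is $1/|\sur G|$ times the sum of $\omega(\delta(a,a'))$ over the admissible $(\pi,\sur g,\sur h)$.

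Since $v$ has order prime to $p$, the $p$-part of $\sur h$ centralizes $L$. It is an arbitrary element of $\pi\big(Z(L)^{\langle u,v\rangle}\big)$. We may therefore assume that $\sur h$ is $p$-regular, at the cost of a factor $|Z(L)^{\langle u,v\rangle}|$. By the Schur--Zassenhaus theorem, the commuting pairs of $p$-regular elements above $(a,a')$ form a single $L$-conjugacy class. This class contains $(a,a')$, and it has $|L:L^{\langle a,a'\rangle}|$ elements. The number of admissible $\pi$ is constant on it, and the formula follows.\endpf

\begin{rem}{Remark}
Take $L=C_3^2$, the diagonal subgroup $E=\langle u,v\rangle$ of $\mathrm{GL}_2(3)$, the extension $\hat E=Q_8$, and $\omega\neq1$. Then $\Theta_b(L,u,v)=-2$, so $\Theta_b(L,u,-)$ need not be a permutation character. The multiplicity formula of \cite{BY2}, in the form recalled in Section 3 of \cite{BBY1}, does not involve the scalars $\omega(\delta(a,a'))$. We make no use of that formula.
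\end{rem}

\begin{enonce}{Proposition}\label{span}
Let $D$ be a finite $p$-group. Let $f$ be an $\SL$-invariant function on isomorphism classes of regular triples $(L,u,v)$, which vanishes unless $L$ embeds in $D$. Then $f$ is the restriction of a complex linear combination of characters of bicyclic blocks whose defect groups embed in $D$.
\end{enonce}
\pf Call $(|L|,|\langle u,v\rangle|)$ the level of $(L,u,v)$, and order the levels lexicographically. Choose $(L,u_0,v_0)$ of maximal level in the support of $f$, and set $E=\langle u_0,v_0\rangle$. Write $E\cong\ZZ/m\times\ZZ/n$, where $n$ divides $m$. Let $\hat E$ be the central extension of $E$ by $Z=\ZZ/n$ given by the cocycle $\big((i,j),(i',j')\big)\mapsto ij'$. Then $\delta\big((i,j),(i',j')\big)=ij'-i'j$, and this is invariant under $\SL$.

We claim that two generating pairs of $E$ with the same value of $\delta$ are in the same $\SL$-orbit. Indeed $\SL$ is transitive on the unimodular vectors modulo $m$, so we can move a generating pair to $\big((1,j),(0,j')\big)$. Then $j'$ is the value of $\delta$, and it is invertible modulo $n$ as the pair generates $E$. Adding a multiple of the second element to the first one, we get $\big((1,0),(0,j')\big)$. This proves the claim.

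Now consider the following combination of characters of blocks of $L\rtimes\hat E$:
$$\Theta=\sum_\omega\omega\big(\delta(u_0,v_0)\big)^{-1}\Theta_{e_\omega}.$$
It vanishes at $L'$ unless $L'$ embeds in $L$. By Lemma~\ref{top} and the orthogonality relations for $Z$, a regular triple $(L,u,v)$ is in its support if and only if $(u,v)$ is $\Aut(L)$-conjugate to a pair $(a,a')\in E^2$ with $\delta(a,a')=\delta(u_0,v_0)$. By the claim, the support of $\Theta$ on regular triples therefore consists of the $\SL$-orbit of $(L,u_0,v_0)$, and of triples of smaller level. Moreover $\Theta$ is constant on this orbit, by Corollary~\ref{modular}.

Subtracting a multiple of $\Theta$ from $f$ removes this orbit from the support, and otherwise only changes values at smaller levels. There are finitely many triples for which $L$ embeds in $D$, so the process ends.\endpf

We also need a standard cancellation (see \cite{KR}).

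\begin{enonce}{Lemma}\label{involution}
Let $Q<R$ be normal $p$-subgroups of a finite group $N$. There is an $N$-equivariant involution on the set of chains $Q=Q_0<\cdots<Q_n$ of $p$-subgroups of $N$, which changes $n$ by $\pm1$.
\end{enonce}
\pf Let $i$ be the largest index such that $R\not\leq Q_i$. Remove $RQ_i$ from the chain if it is the term $Q_{i+1}$, and insert it after $Q_i$ otherwise.\endpf

\noindent{\bf Proof of Theorem~\ref{main}:} By Proposition~\ref{formula} and Assertion 1 of Corollary~\ref{modular}, Proposition~\ref{span} applies to the restriction of $\Theta_b$ to regular triples. By Assertion 2 of the same corollary, we get an equality of characters
$$\Theta_b=c_0\Theta_{(\un,1)}+\sum_ic_i\Theta_{b_i},$$
where the $c_i$ are complex numbers, and the $(G_i,b_i)$ are bicyclic blocks whose defect groups are non-trivial and embed in $D$. Decomposing each $F_{L,u}$ into simple $\CC\Gamma_u$-modules, we see that this is a linear system in the $c_i$ with integer coefficients. So it has a rational solution. After clearing denominators, Corollary~\ref{classification} turns it into an equality between the classes $\cl{-}$.

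It remains to find $c_0$. For a normal block $(L\rtimes\hat E,e_\omega)$, we have $\Br_P(e_\omega)=e_\omega$ for every $p$-subgroup $P$. So if $L\neq\un$, Lemma~\ref{involution} for $Q=\un$ and $R=L$ shows that $\nu$ vanishes on this block. Since $\nu$ is linear and $\nu(\un,1)=1$, we get $c_0=\nu(G,b)$.\endpf

\begin{rem}{Remark}
Corollary~\ref{modular} and Proposition~\ref{span} describe the complex span of the classes of all blocks: it is isomorphic to the space of finitely supported $\SL$-invariant functions on isomorphism classes of regular triples.
\end{rem}

\section{The number of simple modules}
As in \cite{Bouc}, we call a class $\calC$ of finite $p$-groups {\em closed} if it contains every group which embeds in one of its members.

\begin{enonce}{Proposition}\label{principle}
\begin{enumerate}
\item A linear function $\phi$ which vanishes on bicyclic blocks of positive defect is equal to $\phi(\un,1)\,\nu$.
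\item Let $\calC$ be a closed class, and $f$ be a function on the blocks with defect groups in $\calC$. Let $\phi$ be a stably linear function, equal to $f$ on those which are bicyclic of positive defect. Then $f$ is a stable invariant on families of blocks with defect groups in $\calC$ if and only if $f=\phi$ on all these blocks.
\end{enumerate}
\end{enonce}
\pf 1. Apply $\phi$ to the equality of Theorem~\ref{main}.\mpn
2. We know that $\phi$ is a stable invariant. Conversely, suppose that $f$ is, and let $(G,b)$ have its defect groups in $\calC$. Clear the denominators in Theorem~\ref{main}, and move the negative terms to the left. By Corollary~\ref{classification}, we get an integer $r\geq1$ and families $\bc$ and $\bc'$ of bicyclic blocks of positive defect, with defect groups in $\calC$, such that $(G,b)^{\oplus r}\oplus\bc$ and $\bc'$ are stably functorially equivalent over $\CC$. Then
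$$rf(G,b)=f(\bc')-f(\bc)=\phi(\bc')-\phi(\bc)=r\phi(G,b),$$
so $f(G,b)=\phi(G,b)$.\endpf
By Assertion 1, the relation $\nu=0$ is, up to a scalar, the only linear relation which holds for all bicyclic blocks of positive defect and fails for some block. In this sense, Alperin's conjecture is the only linear counting conjecture.

\mpn{\bf Proof of Assertion 1 of Theorem~\ref{conjectures}:} Take $f=l-z$ and $\phi=l-\nu$ in Proposition~\ref{principle}. The function $\phi$ is stably linear by Lemma~\ref{local sums}, and both $z$ and $\nu$ vanish on bicyclic blocks of positive defect. So $l-z$ is a stable invariant if and only if $\nu=z$ for all blocks.\endpf

\begin{enonce}{Corollary}\label{fields}
Let $\bb$ and $\bc$ be stably functorially equivalent over a field~$\FF$. Then they are functorially equivalent over $\FF$ if and only if $\nu(\bb)=\nu(\bc)$.
\end{enonce}
\pf We work in the idempotent completion of the additive category of families. The trivial group has endomorphism ring $\FF$, and a morphism is a combination of projective bimodules if and only if it factors through copies of~$\un$. Write $\bb=X\oplus\un^{\oplus m}$ and $\bc=Y\oplus\un^{\oplus n}$, where $X$ and $Y$ have no summand $\un$.

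Every composite $\un\to X\to\un$ is zero. So the endomorphisms of $X$ which factor through copies of $\un$ form an ideal of square zero, and similarly for $Y$. Hence the stable isomorphism between $X$ and $Y$ is an isomorphism. As $l=\dim\Hom(\un,-)$, it follows that $\bb\cong\bc$ if and only if $l(\bb)=l(\bc)$. Finally $l(\bb)-l(\bc)=\nu(\bb)-\nu(\bc)$, because $l-\nu$ is a stable invariant.\endpf

\begin{rem}{Remark}
For $\FF=k$, this answers the first question of the introduction. If two blocks of positive defect satisfy $\nu=0$, and are stably functorially equivalent over $k$, then $\dim S_P$ is the same for both, for every $P$ including $P=\un$.
\end{rem}

\section{The number of characters of a given defect}
Let $d\geq1$. We consider the pairs $(\sigma,\mu)$, where $\sigma=(Q_0<\cdots<Q_n)$ is a chain of $p$-subgroups of $G$ with $Q_0\trianglelefteq Q_n$, and $\mu\in\Irr(Q_0)$ has defect $d$. Note that $Q_0\neq\un$. Let $G_{\sigma,\mu}$ be the stabilizer of $(\sigma,\mu)$, and $\sur b_\sigma$ be the image of $\Br_{Q_n}(b)$ in $k[G_{\sigma,\mu}/Q_0]$. Summing over these pairs up to conjugation, we set
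\begin{align*}
w_d(G,b)&=\sum_{(\sigma,\mu)}(-1)^n\,z\big(G_{\sigma,\mu}/Q_0,\sur b_\sigma\big),\\
\kappa_d(G,b)&=\sum_{(\sigma,\mu)}(-1)^n\,\nu\big(G_{\sigma,\mu}/Q_0,\sur b_\sigma\big).
\end{align*}
Robinson's {\em ordinary weight conjecture} (\cite{R1}, \cite{R2}) states that $\sk_d=w_d$ for all blocks and all $d\geq1$. It is usually written with normal chains, which give the same sum by Proposition 3.3 of \cite{KR}. Eaton \cite{E} proved that it holds for all blocks if and only if Dade's projective conjecture does.

\begin{enonce}{Proposition}\label{kappa}
\begin{enumerate}
\item The function $\kappa_d$ is stably linear.
\item For a normal block, we have $\kappa_d=\sk_d$.
\item For every block, we have $\sum_{d\geq1}\kappa_d=\sk-\nu$.
\item If $(G,b)$ has defect less than $d$, then $\kappa_d(G,b)=0$. If it has defect $d$, then $\kappa_d(G,b)=\sk_d(N,c)$, where $(N,c)$ is its Brauer correspondent.
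\end{enumerate}
\end{enonce}
\pf 1. Let $Q\leq R$ be $p$-subgroups of a group $H$, with $Q\trianglelefteq H$, and let $e$ be a central idempotent of $kH$. Denote reduction modulo $Q$ by a bar. The difference $e-\Br_R(e)$ is a sum of relative traces $\Tr_S^R(x)$ with $S<R$. The image of such a trace is $|SQ:S|\,\Tr_{SQ}^R(\sur x)$, so it is zero or a trace from a proper subgroup of $\sur R$. Hence $\Br_{\sur R}(\sur e)=\sur{\Br_R(e)}$.

We apply this to $H=G_{\sigma,\mu}$, $Q=Q_0$ and $e=\Br_{Q_n}(b)$. Since a normal $p$-subgroup acts trivially on simple modules, we obtain
\begin{equation}\label{double}
\kappa_d(G,b)=\sum_{(\sigma,\mu,\tau)}(-1)^{n+m}\,l\big(G_{\sigma,\mu,\tau},\Br_{Q_nR_m}(b)\big).
\end{equation}
Here $\tau=(Q_0=R_0<\cdots<R_m)$ is a chain of $p$-subgroups of $G_{\sigma,\mu}$, and the sum is taken up to conjugation. The datum $(\sigma,\mu,\tau)$, and the conditions on it, are internal to the non-trivial $p$-group $P=Q_nR_m$. So Lemma~\ref{local sums} applies.\mpn
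2. Let $G=L\rtimes\hat E$ and $b=e_\omega$, so that $\Br_{Q_n}(b)=b$ for every chain. If $Q<L$, the terms with $Q_0=Q$ cancel in pairs, by Lemma~\ref{involution} for the group $N_G(Q)$ and $R=N_L(Q)$. For $Q_0=L$, we have $n=0$, and $G_{\sigma,\mu}/L$ is the $p'$-group $\hat E_\mu$. So $\kappa_d(G,b)$ is the sum of the numbers $|\Irr(\hat E_\mu\mid\omega)|$, where $\mu$ runs through the orbits of characters of $L$ of defect $d$.

As $E$ is a $p'$-group, the character $\mu$ extends to $L\rtimes E_\mu$ (\cite{I}, Corollary 6.28). By the correspondences of Gallagher and Clifford, the set $\Irr(\hat E_\mu\mid\omega)$ is in bijection with the set of irreducible characters in $b$ lying over $\mu$. These have the same defect as $\mu$, which proves Assertion 2.\mpn
3. For each $p$-group $P$, only finitely many $d$ occur in (\ref{double}). So the function $\sum_d\kappa_d-(\sk-l)-(l-\nu)$ is stably linear. It vanishes on the trivial group, and on bicyclic blocks of positive defect by Assertion 2. By Proposition~\ref{principle}, it is zero.\mpn
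4. Suppose that $b$ has a defect group $D$ of order at most $p^d$. In a non-zero term of (\ref{double}), the group $Q_nR_m$ is conjugate to a subgroup of $D$, whereas $|Q_0|\geq p^d$. So there is no such term if $|D|<p^d$. If $|D|=p^d$, we may assume that $Q_0=Q_n=R_m=D$. As $N=N_G(D)$ and $c=\Br_D(b)$, it follows that $\kappa_d(G,b)=\kappa_d(N,c)$.

By the theorem of K\"ulshammer and Puig (\cite{L}, Theorem 6.14.1), the block $(N,c)$ has the same source algebra over $\CO$ as some normal block with defect group $D$. These two blocks are then Morita equivalent over $\CO$, by a $p$-permutation bimodule with diagonal vertex (\cite{L}, Section 9.7). Such an equivalence preserves $\sk_d$, and it is a functorial equivalence, so it also preserves $\kappa_d$. Now Assertion 2 gives $\kappa_d(N,c)=\sk_d(N,c)$.\endpf

\noindent{\bf Proof of Assertions 2 and 3 of Theorem~\ref{conjectures}:} By Assertions 1 and 2 of Proposition~\ref{kappa}, we can apply Proposition~\ref{principle} to $f=\sk_d$ and $\phi=\kappa_d$.\mpn
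2. Take for $\calC$ the class of groups of order at most $p^d$. Then $\sk_d$ is a stable invariant on the corresponding families if and only if $\sk_d=\kappa_d$ for all blocks of defect at most $d$. By Assertion 4 of Proposition~\ref{kappa}, both sides vanish when the defect is less than $d$. When the defect is $d$, the equality says that a block and its Brauer correspondent have the same number of characters of height zero, which is the Alperin--McKay conjecture.\mpn
3. We have to show that $\sk_d=\kappa_d$ for all blocks and all $d\geq1$ if and only if $\sk_d=w_d$ for all blocks and all $d\geq1$. We first observe that if a block satisfies $\sk_d=\kappa_d$ for all $d\geq1$, then $\sk-z=\sk-\nu$ by Assertion 3 of Proposition~\ref{kappa}. So this block satisfies $\nu=z$.

If $\sk_d=\kappa_d$ always holds, then $\nu=z$ always holds, so $w_d=\kappa_d=\sk_d$. Conversely, suppose that $\sk_d=w_d$ always holds. We prove by induction on $|G|$ that $\sk_d=\kappa_d$ for the blocks of $G$. The groups $G_{\sigma,\mu}/Q_0$ are smaller than $G$, so their blocks satisfy $\nu=z$, by induction and by the above observation. Hence $\kappa_d(G,b)=w_d(G,b)=\sk_d(G,b)$.\endpf

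\section{Two examples}
When $b=1$, Proposition~\ref{formula} says that $|G|\,\Theta_b(L,u,v)$ is the number of $(\pi,g,h)$ such that $g\in G(\pi,u)$ is $p$-regular, and $h\in G(\pi,v)$ commutes with $g$.

\begin{rem}{Example}
Let $p=2$ and $V=C_2^2$. Each of the groups $S_4$, $D_8$, $A_4$ and $V$ has a single block, and the last three blocks are bicyclic. Up to isomorphism and to the action of $\SL$, there are six regular triples $(L,u,v)$ for which $L$ embeds in $D_8$. Five have $u=v=1$, and the last one is $(V,u,1)$ with $u$ of order~3. The characters take the following values:
$$\begin{array}{c|cccccc}
&\un&C_2&C_4&V&D_8&(V,u,1)\\\hline
S_4&2&2&1&4&2&1\\
D_8&1&3&1&6&2&0\\
A_4&3&1&0&2&0&2\\
V&1&3&0&6&0&0
\end{array}$$
By Corollary~\ref{modular}, this proves the equality $\cl{S_4,1}=\cl{D_8,1}+\frac12\cl{A_4,1}-\frac12\cl{V,1}$ of the introduction. The same equality holds between the numbers $\sk_d$: it reads $4=4+0-0$ for $d=3$, and $1=1+2-2$ for $d=2$.
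\end{rem}

\begin{rem}{Example}\label{fusion}
Let $q\geq5$ be a prime different from $p$. Let $E_1$ and $E_2$ be the groups $\FF_q^4\rtimes C_q$, where a generator of $C_q$ acts with Jordan blocks of sizes $(2,2)$ and $(3,1)$, respectively. Both have order $q^5$ and exponent $q$, and both have $2q^3-q$ conjugacy classes. They are not isomorphic, since their nilpotency classes are 2 and~3.

Let $V_i$ be the regular $\FF_pE_i$-module, and $G_i=V_i\rtimes E_i$. Then $kG_i$ has a single block, with inertial quotient $E_i$. Above each commuting pair $(a,a')$ of $E_i$, there are exactly $|V_i|$ commuting pairs $(g,h)$ of $G_i$ with $g$ $p$-regular. So the character of this block at $(L,u,v)$ is
$$\frac1{q^5}\sum_{(a,a')}\big|\{\pi:L\hookrightarrow V_i\mid a\pi=\pi u,\ a'\pi=\pi v\}\big|.$$
As $V_i$ is free over $\langle a,a'\rangle$, the term for $(a,a')$ only depends on the kernel of the associated homomorphism $\ZZ^2\to E_i$. This kernel is $\ZZ^2$ for one pair. It is a given subgroup of index $q$ for $q^5-1$ pairs, and it is $q\ZZ^2$ for all the other pairs. The total number of commuting pairs is $q^5(2q^3-q)$ for both groups, so the two characters are equal.

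Hence $kG_1$ and $kG_2$ are functorially equivalent over $\CC$, and their fusion systems are not isomorphic.
\end{rem}

\end{document}
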